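\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathcal P}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\pD}{{}^pD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmx}{Theorem}
\newtheorem*{propx}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title{Motivic decompositions and homogeneous zero loci}
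\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Corti and Hanamura have conjectured that the decomposition theorem for a projective morphism comes from a decomposition of its relative Chow motive. We construct the splitting by perverse degree, and the inverse of the relative hard Lefschetz map, for all smooth zero loci of expected codimension of homogeneous bundles on flag bundles. This covers relative Fano schemes of linear spaces. For general sections we also split the motive by supports, and we obtain intersection motives for orbital degeneracy loci.
\end{abstract}

\maketitle

\section{Intro}

The decomposition theorem \cite{BBD} breaks up the direct image of the constant sheaf under a projective morphism into intersection complexes. Corti and Hanamura \cite{CH} introduced Chow motives over a base, and showed that the standard conjectures and the Bloch--Beilinson--Murre conjectures would force this splitting to be algebraic:

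\begin{conjecture}[Corti--Hanamura \cite{CH}]\label{conj} Let $f\colon X\to S$ be a projective morphism of complex varieties, with $X$ smooth of pure dimension $n$.

(a) The relative Chow motive has a decomposition $h(X/S)=\bigoplus_j M_j$ which realizes to a decomposition
\[ Rf_\ast\QQ[n]\ \cong\ \bigoplus_j \pH^j(Rf_\ast\QQ[n])[-j]\ .\]

(b) Each $M_j$ splits further, according to the supports of the summands of $\pH^j(Rf_\ast\QQ[n])$.
\end{conjecture}

Such decompositions have been constructed for semismall maps \cite{dCM}, abelian schemes \cite{DM}, morphisms from threefolds \cite{MS}, various families with Tate fibres, including quadric bundles \cite{CDN}, and compactified Jacobian fibrations and Hitchin systems \cite{MSY1}, \cite{MSY2}. For flat families of complete intersections in a projective bundle, one can get (a) from the relative weak Lefschetz theorem. That argument needs ampleness. It does not apply to the variety of lines in the fibres of such a family, whose cohomology can be non--ambient in many degrees.

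This note treats zero loci of homogeneous bundles, without an ampleness assumption:

\begin{thmx}[=Theorem \ref{main}] Let $S$ be a smooth variety, let $F\to S$ be the $G/P$--bundle attached to a principal bundle under a connected reductive group $G$, and let $E$ be the vector bundle on $F$ attached to a globally generated homogeneous bundle on $G/P$. Let $X\subset F$ be the zero set of a section of $E$. If $X$ is smooth of codimension $\operatorname{rank}E$, then Conjecture \ref{conj}(a) holds for $X\to S$, and the relative hard Lefschetz maps are isomorphisms of Chow motives over $S$.
\end{thmx}

The section need not be general and $X\to S$ need not be flat. There is no condition on the singularities or the motives of the fibres. The theorem applies, for instance, to relative Fano schemes of $k$--planes in complete intersections of any multidegree (Corollary \ref{fano}). As far as we know, these were open beyond the cases listed above. For general sections we can say more:

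\begin{thmx}[=Theorem \ref{main2}] If the section is a general member of a space of sections generating the direct image of $E$ on $S$, then each $M_j$ splits into motives realizing to intersection complexes on the degeneracy loci of the section. For the universal zero locus over $H^0(G/P,E)$, Conjecture \ref{conj} holds in full.
\end{thmx}

As an application, orbital degeneracy loci in the sense of \cite{BFMT} have an intersection motive, which is independent of the Kempf resolution used to define it (Corollary \ref{ic}).

Conjecture \ref{conj} remains open in general. Even for the morphisms studied here, we do not prove (b) for special sections. For general sections, we separate the points of a zero--dimensional degeneracy locus only under an extra hypothesis (Proposition \ref{support}).

The proof starts from the fibre square of the universal family, which is paved by vector bundles over Bruhat orbits. This paving, and the description of the homology of the square as an Ext--algebra, are classical for Steinberg varieties \cite{CG}. Eberhardt and Stroppel \cite{ES} develop a motivic version for maps with Tate fibres, and our universal case is close to these works. The idea of getting relations on the members of a family from the Chow groups of the fibre square of the universal family is due to Voisin \cite{V}. The remaining step is to show that the universal projectors keep their perverse degree on {\em every\/} smooth member of the expected dimension. This is done by a count of lengths (Lemma \ref{count}).

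\begin{conventions} Varieties are reduced quasi--projective schemes over $\C$. We write $A_i(X)$ for Chow groups and $H_i(X)$ for Borel--Moore homology, both with $\QQ$--coefficients. Sheaves are sheaves of $\QQ$--vector spaces in the classical topology, and we fix an isomorphism $\QQ(1)\cong\QQ$. For a motive $M$ we put $M\{m\}:=M(m)[2m]$.

An {\em intersection complex on $Z$\/}, for $Z$ equidimensional but possibly reducible, is the intermediate extension of a shifted local system on a smooth dense open subset of $Z$. The local system is allowed to be zero.
\end{conventions}

\section{Homogeneous zero loci}

In this section we set up the morphisms to be studied, and we list the facts about motives and perverse sheaves that will be used. Throughout, $G$ is a connected reductive group and $W$ is a finite--dimensional representation of $G$.

\begin{definition}[\cite{Ke}] A {\em collapsing\/} is a pair $(P,U)$, where $P\subset G$ is a parabolic subgroup and $U\subset W$ is a $P$--stable linear subspace. It defines a smooth variety
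\[ Y:=\bigl\{(xP,w)\ \vert\ w\in xU\bigr\}\ \subset\ G/P\times W \]
and a projective morphism $\mu\colon Y\to W$. We put $r:=\dim G/P$ and $c:=\dim W/U$.
\end{definition}

The quotients $W/xU$ form a globally generated homogeneous bundle of rank $c$ on $G/P$. Every globally generated homogeneous bundle arises in this way, with $W$ its space of sections.

\begin{definition}\label{zero} Let $S$ be a smooth irreducible variety and $\PP\to S$ a principal $G$--bundle. For a $G$--variety $T$ we write $T_S:=\PP\times^G T$. Given a section $\sigma$ of the vector bundle $W_S$, we put
\[ X(\sigma):=\bigl(S\times_{W_S}Y_S\bigr)_{\rm red}\ \subset\ (G/P)_S\ .\]
We call $\sigma$ {\em regular\/} if $X(\sigma)$ is smooth of pure codimension $c$ in $(G/P)_S$.
\end{definition}

So $X(\sigma)$ is the zero set of the section that $\sigma$ induces in the bundle with fibres $W/xU$. We fix an ample $G$--linearized line bundle on $G/P$. The letter $\eta$ will denote the first Chern class of the line bundle it induces on $X(\sigma)$, or on any other variety mapping to a twisted form of $G/P$.

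\begin{example}\label{ex} (i) Take $G=\GL_{N+1}\times\mathbb G_m^s$ and $W=\bigoplus_{i=1}^s \Sym^{d_i}(\C^{N+1})^\vee\otimes\chi_i$, where $\chi_i$ is the $i$--th coordinate character of $\mathbb G_m^s$. Let $P$ be the stabilizer of a subspace of dimension $k+1$, and $U$ the space of forms vanishing on this subspace. Then $X(\sigma)$ is the relative Fano scheme of $k$--planes in the subscheme of a $\mathbb P^N$--bundle cut out by $\sigma$.

(ii) If $\mu$ is birational onto its image $W_0$, then $\sigma^{-1}((W_0)_S)$ is an orbital degeneracy locus \cite{BFMT}. Determinantal and Pfaffian loci are of this kind.

(iii) For $S=W$, $\PP$ trivial and $\sigma$ the tautological section, one recovers $\mu$ itself. We call this the {\em universal case\/}. It includes the families of Hessenberg varieties, and the maps used by Lusztig \cite{Lu} to define canonical bases.
\end{example}

Let $\DM(S)$ be the category of constructible Beilinson motives over $S$ \cite{CD}. It is pseudo--abelian, it satisfies localization and proper base change, and pull--back along a surjective morphism is conservative. There is a Betti realization $\rho\colon \DM(S)\to D^b_c(S)$ commuting with the six operations \cite{Ay}. For $f\colon X\to S$ projective, we put $h(X/S):=f_\ast\QQ_X\in\DM(S)$.

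\begin{theorem}[Corti--Hanamura \cite{CH}, Jin \cite{Jin}]\label{jin} Let $f_i\colon X_i\to S$ $(i=1,2)$ be projective, with $X_i$ smooth of pure dimension $n_i$. There are isomorphisms
\[ \begin{split} \Hom\bigl(h(X_1/S),h(X_2/S)\{m\}\bigr)&\cong A_{n_2-m}(X_1\times_S X_2)\ ,\\
 \Hom\bigl(Rf_{1\ast}\QQ,Rf_{2\ast}\QQ[k]\bigr)&\cong H_{2n_2-k}(X_1\times_S X_2)\ .\end{split}\]
Under these isomorphisms, $\rho$ is the cycle class map, pull--back along a smooth morphism is flat pull--back, and composition is the composition of relative correspondences. In particular, direct summands of $h(X_1/S)$ in $\DM(S)$ are Chow motives over $S$ in the sense of \cite{CH}.
\end{theorem}

\begin{theorem}[Beilinson--Bernstein--Deligne--Gabber \cite{BBD}]\label{bbd} Let $f\colon X\to S$ be projective with fibres of dimension at most $r$, and let $X$ be smooth of pure dimension $n$. Then
\[ Rf_\ast\QQ[n]\cong\bigoplus_{j=-r}^r P_j[-j]\ ,\]
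where the $P_j$ are semisimple perverse sheaves. For $\eta$ relatively ample and $j\ge0$, the map $\eta^j\colon P_{-j}\to P_j$ is an isomorphism.
\end{theorem}

To deal with the principal bundle we use approximations of the classifying space \cite{To}, \cite{EG}. For any integer $e\geq 1$, there are a representation $V$ of $G$ and a $G$--stable open subset $V^\circ\subset V$ with complement of codimension at least $e$, such that $V^\circ$ is a principal $G$--bundle over a quasi--projective variety. We write $T_G:=(T\times V^\circ)/G$, and we put
\[ B:=W_G\ ,\qquad \mu_G\colon Y_G\to B\ .\]
The varieties $B$ and $Y_G$ are smooth, $\mu_G$ is projective, and $\dim Y_G=\dim B+r-c$.

\section{Main result}

The results of this section rest on the following proposition, which is proven in section \ref{seckey}.

\begin{proposition}\label{key} Let $(P,U)$ and $(P^\prime,U^\prime)$ be collapsings, and let $m_0\ge0$. If $e$ is large enough, the map
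\[ \rho\colon\ \Hom\bigl(h(Y_G/B),h(Y^\prime_G/B)\{m\}\bigr)\ \to\ \Hom\bigl(R\mu_{G\ast}\QQ,R\mu^\prime_{G\ast}\QQ[2m]\bigr) \]
is bijective for all $m\le m_0$, and $\Hom(R\mu_{G\ast}\QQ,R\mu^\prime_{G\ast}\QQ[k])=0$ for all odd $k\le 2m_0$.
\end{proposition}

\begin{theorem}\label{main} Let $\sigma$ be a regular section, $X:=X(\sigma)$ and $n:=\dim X$. There is a decomposition
\[ h(X/S)=\bigoplus_{j=-r}^r M_j \]
of Chow motives over $S$, with the following properties:

(i) $\rho(M_j)[n+j]$ is perverse, and hence isomorphic to $\pH^j(Rf_\ast\QQ[n])$, where $f\colon X\to S$ is the projection;

(ii) for $j\ge0$, the component $M_{-j}\to M_j\{j\}$ of $\eta^j$ is an isomorphism.
\end{theorem}

\begin{proof} Choose $e>2r$ so large that Proposition \ref{key} holds for two copies of $(P,U)$ and $m_0=r$.

{\em Step 1: the decomposition over $B$.} Put $d:=\dim Y_G$, and use Theorem \ref{bbd} to write
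\[ K:=R\mu_{G\ast}\QQ[d]=\bigoplus_{j=-r}^r P_j[-j]\ .\]
By Proposition \ref{key}, the ring homomorphism $\rho\colon\End(h(Y_G/B))\to\End(K)$ is an isomorphism. The projectors onto the summands of $K$ therefore lift to orthogonal projectors whose sum is the identity. This gives
\[ h(Y_G/B)=\bigoplus_j N_j\ ,\qquad \rho(N_j)[d+j]=P_j\ .\]

Let $\lambda_j\colon N_{-j}\to N_j\{j\}$ be the component of $\eta^j$, for $0\le j\le r$. Its realization is a shift of the isomorphism $P_{-j}\to P_j$ of Theorem \ref{bbd}. By Proposition \ref{key} with $m=-j$, the inverse of $\rho(\lambda_j)$ lifts to a morphism $\kappa_j\colon N_j\{j\}\to N_{-j}$. The two compositions of $\kappa_j$ and $\lambda_j$ realize to the identity. By Proposition \ref{key} with $m=0$, they are the identity. So $\lambda_j$ is an isomorphism.

{\em Step 2: transfer to $S$.} Put $S^+:=(V^\circ)_S=(\PP\times V^\circ)/G$. The section $\sigma$ is the same thing as an equivariant map $\PP\to W$, so we get morphisms
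\[ S\ \xleftarrow{\ q\ }\ S^+\ \xrightarrow{\ g\ }\ B\ .\]
The morphism $q$ is smooth and surjective. The smooth variety $X^+:=X\times_S S^+$ is the reduced scheme underlying $S^+\times_B Y_G$. Proper base change gives an identification
\begin{equation}\label{bc} q^\ast h(X/S)=h(X^+/S^+)=g^\ast h(Y_G/B)\ ,\end{equation}
which respects the action of $\eta$.

\begin{lemma}\label{descent} Let $X_1,X_2\to S$ be as in Theorem \ref{jin}, and assume the fibres of $X_1\to S$ have dimension at most $r$. If $e>r+m$, then $q^\ast$ is bijective on $\Hom(h(X_1/S),h(X_2/S)\{m\})$.
\end{lemma}

\begin{proof} Put $Z:=X_1\times_S X_2$, so that $\dim Z\le n_2+r$. The scheme $Z\times_S S^+$ is open in the vector bundle $Z\times_S V_S$ over $Z$. Its complement has dimension at most
\[ n_2+r+\dim V-e\ <\ n_2-m+\dim V\ .\]
By homotopy invariance and localization, flat pull--back is an isomorphism
\[ A_{n_2-m}(Z)\ \xrightarrow{\cong}\ A_{n_2-m+\dim V}(Z\times_S S^+)\ .\]
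Now apply Theorem \ref{jin}.
\end{proof}

Lemma \ref{descent} with $m=0$ shows that there is a unique decomposition $h(X/S)=\bigoplus_j M_j$ with $q^\ast M_j=g^\ast N_j$ under (\ref{bc}). With $m=-j$, it shows that $g^\ast\kappa_j$ descends to a morphism $M_j\{j\}\to M_{-j}$. This morphism is inverse to the component of $\eta^j$, because that is true after applying $q^\ast$, and $q^\ast$ is injective on endomorphisms. This proves (ii).

{\em Step 3: perverse degrees.} Put $n^+:=\dim X^+$. As $\sigma$ is regular, $n^+=\dim S^++r-c$, and so
\[ n^+-d=\dim S^+-\dim B\ .\]
Let $f^+\colon X^+\to S^+$ be the projection, and define $Q_j:=g^\ast P_j[\dim S^+-\dim B]$. The realization of (\ref{bc}) reads
\begin{equation}\label{split} K^+:=Rf^+_\ast\QQ[n^+]=\bigoplus_j Q_j[-j]\ .\end{equation}

\begin{lemma}\label{count} Each $Q_j$ is perverse.
\end{lemma}

\begin{proof} We first check that $Q_j\in\pD^{\ge0}$. Factor $g$ as the graph $i\colon S^+\to S^+\times B$ followed by the projection $p$ to $B$. Then
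\[ Q_j=i^\ast\bigl(p^\ast P_j[\dim S^+]\bigr)[-\dim B]\ ,\]
and $p^\ast P_j[\dim S^+]$ is perverse because $p$ is smooth. Since $B$ is smooth, $i$ is locally a composition of $\dim B$ inclusions of principal divisors. If $a$ is such an inclusion and $u$ is the inclusion of the complement, then $u$ is affine and so $u_!$ is $t$--exact \cite[4.1.3]{BBD}. The triangle $u_!u^\ast\to\mathrm{id}\to a_\ast a^\ast$ shows that $a^\ast[-1]$ preserves $\pD^{\ge0}$. Hence $Q_j\in\pD^{\ge0}$.

For $C\in D^b_c(S^+)$, define
\[ \ell(C):=\sum_m \operatorname{length}\pH^m(C)\ ,\qquad w(C):=\sum_m m\cdot\operatorname{length}\pH^m(C)\ .\]
The variety $X^+$ is smooth of pure dimension $n^+$ and $f^+$ is proper, so $K^+$ is Verdier self--dual. Thus $\pH^m(K^+)$ and $\pH^{-m}(K^+)$ have the same length, and $w(K^+)=0$.On the other hand, (\ref{split}) gives
\[ w(K^+)=\sum_j w(Q_j)+\sum_j j\,\ell(Q_j)\ .\]
The last sum vanishes, because $P_{-j}\cong P_j$ implies $Q_{-j}\cong Q_j$. Therefore $\sum_j w(Q_j)=0$. Since $Q_j\in\pD^{\ge0}$, we have $w(Q_j)\ge0$, with equality only if $Q_j$ is perverse. The lemma follows.
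\end{proof}

We have $n^+=n+\dim V$, and so
\[ q^\ast\bigl(\rho(M_j)[n+j]\bigr)[\dim V]=Q_j\ .\]
The functor $q^\ast[\dim V]$ is $t$--exact and conservative. By Lemma \ref{count}, the complex $\rho(M_j)[n+j]$ is perverse. This proves (i).
\end{proof}

\begin{corollary}\label{fano} Let $S$ be a smooth variety, $A$ a vector bundle of rank $N+1$ and $L_1,\ldots,L_s$ line bundles on $S$. Let $\sigma_i\in H^0(S,\Sym^{d_i}A^\vee\otimes L_i)$, and let $X\to S$ be the relative Fano scheme of $k$--planes on which all the $\sigma_i$ vanish, with its reduced structure. Assume $X$ is smooth of pure dimension
\[ \dim S+(k+1)(N-k)-\sum_{i=1}^s\binom{d_i+k}{k}\ .\]
Then Conjecture \ref{conj}(a) holds for $X\to S$, and the inverses of the relative hard Lefschetz maps for the Pl\"ucker class are induced by algebraic cycles on $X\times_S X$.
\end{corollary}

\begin{proof} Apply Theorem \ref{main} to Example \ref{ex}(i).
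\end{proof}

We now turn to supports. Let $W_\alpha\subset W$ be the supports of the simple perverse summands of $R\mu_\ast\QQ$. They are irreducible, finite in number, and $G$--stable because $G$ is connected. For a section $\sigma$, we define the degeneracy loci
\[ S_\alpha:=\sigma^{-1}\bigl((W_\alpha)_S\bigr)\ \subset\ S\ .\]

\begin{theorem}\label{main2} Assume that either

(1) we are in the universal case, or

(2) $\Gamma\subset H^0(S,W_S)$ is a finite--dimensional subspace generating $W_S$, and $\sigma\in\Gamma$ is general.

\noindent
Then $\sigma$ is regular, and each $S_\alpha$ is empty or of pure codimension $\codim W_\alpha$. The decomposition of Theorem \ref{main} has a refinement
\[ M_j=\bigoplus_\alpha M_{\alpha,j}\ ,\]
where $\rho(M_{\alpha,j})[n+j]$ is an intersection complex on $S_\alpha$.

In case (1), the $S_\alpha=W_\alpha$ are irreducible. In case (2), the $S_\alpha$ of positive dimension are irreducible, provided $\Gamma$ maps onto $(W_S)_s\oplus(W_S)_{s^\prime}$ for all $s\neq s^\prime$.
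\end{theorem}

\begin{proof} We keep the notation of the previous proof. Both projections
\[ W\ \leftarrow\ W\times V^\circ\ \to\ B \]
are smooth with connected fibres. Up to a shift, pull--back along them is fully faithful on perverse sheaves and preserves simple objects \cite[4.2.5, 4.2.6]{BBD}. The complexes $R\mu_\ast\QQ$ and $R\mu_{G\ast}\QQ$ have the same pull--back. It follows that
\[ P_j=\bigoplus_\alpha P_{\alpha,j}\ ,\]
with $P_{\alpha,j}$ an intersection complex on $B_\alpha:=(W_\alpha)_G$. As in Steps 1 and 2, this lifts to a decomposition $N_j=\bigoplus_\alpha N_{\alpha,j}$, and for regular $\sigma$ it descends to a decomposition $M_j=\bigoplus_\alpha M_{\alpha,j}$ with $q^\ast M_{\alpha,j}=g^\ast N_{\alpha,j}$.

Being an intersection complex can be checked after a smooth surjective pull--back. It therefore suffices to show that $g^\ast P_{\alpha,j}$ is, up to the shift of Step 3, an intersection complex on $g^{-1}(B_\alpha)=q^{-1}(S_\alpha)$. In case (1), this holds because $g$ is the smooth morphism $W\times V^\circ\to B$.

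In case (2), the evaluation map $S\times\Gamma\to W_S$ is a surjection of vector bundles, hence smooth. The inverse image of $Y_S$ is thus smooth of codimension $c$ in $(G/P)_S\times\Gamma$, and the inverse image of $(W_\alpha)_S$ has pure codimension $\codim W_\alpha$. Passing to a general fibre over $\Gamma$ proves the claims on regularity and codimension. Next, the maps $g$ for varying $\sigma$ fit into a morphism
\[ g_\Gamma\colon\ S^+\times\Gamma\ \to\ (W\times V^\circ)_S\ \to\ W_G=B\ .\]
The first arrow is a base change of the evaluation map. The second is smooth because $\PP$ is smooth. So $g_\Gamma$ is smooth, and $g_\Gamma^\ast P_{\alpha,j}$ is a shifted intersection complex on $g_\Gamma^{-1}(B_\alpha)$. An intermediate extension is computed by finitely many open direct images and truncations \cite[2.1.11]{BBD}. By generic base change, these operations commute with restriction to a general fibre over $\Gamma$. This gives the required statement for general $\sigma$.

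It remains to prove irreducibility. Suppose $S_\alpha$ is non--empty of dimension $k\ge1$ for general $\sigma$, and let $I\subset S\times\Gamma$ be the total space of these loci. Over the irreducible variety $(S\times S)\setminus\Delta$, the scheme $I\times_\Gamma I$ is an \'etale locally trivial fibration, whose fibre is the product of $W_\alpha\times W_\alpha$ with an affine space. So this part of $I\times_\Gamma I$ is irreducible. The generic fibre of $I\times_\Gamma I\to\Gamma$ has pure dimension $2k$, while its diagonal has dimension $k<2k$. Hence this generic fibre is irreducible. It follows that the generic fibre of $I\to\Gamma$ is geometrically irreducible, and so the general $S_\alpha$ is irreducible.
\end{proof}

\section{Equivariant Chow groups}\label{seckey}

Here we prove Proposition \ref{key}. We write $A^G_i$ and $H^G_i$ for the equivariant Chow groups and the equivariant Borel--Moore homology of \cite{EG}, with $\QQ$--coefficients. For a given $G$--variety $T$ and $i$ bounded from below, these are computed by a single approximation: if $e$ is large enough and $v:=\dim V-\dim G$, then
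\begin{equation}\label{approx} A^G_i(T)=A_{i+v}(T_G)\ ,\qquad H^G_i(T)=H_{i+2v}(T_G)\ .\end{equation}

\subsection{Pure $G$--varieties}

\begin{definition} A $G$--variety $T$ is called {\em pure\/} if, for all $i$, the cycle class map $A^G_i(T)\to H^G_{2i}(T)$ is bijective and $H^G_{2i+1}(T)=0$.
\end{definition}

\begin{lemma}\label{orbit} Let $H\subset G$ be a connected closed subgroup. Any $G$--equivariant vector bundle over $G/H$ is pure.
\end{lemma}

\begin{proof} By homotopy invariance, it is enough to treat $G/H$. Its equivariant groups are the Chow groups and the cohomology groups of the classifying space of $H$, up to reindexing. These do not change when $H$ is replaced by a Levi subgroup. For a connected reductive group, both are the Weyl invariants in the symmetric algebra on the rational character group of a maximal torus, and the cohomology is concentrated in even degrees (see \cite[Proposition 6]{EG} for Chow groups; for cohomology this is Borel's theorem). The cycle class map respects this description.
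\end{proof}

\begin{lemma}\label{glue} Let $T^\prime\subset T$ be a closed $G$--stable subvariety with complement $T^{\prime\prime}$. If $T^\prime$ and $T^{\prime\prime}$ are pure, so is $T$.
\end{lemma}

\begin{proof} The long exact sequence in homology shows that $T$ has no odd equivariant homology. It also gives the exactness of the bottom row in the diagram
\[ \begin{array}{ccccccccc}
 && A^G_i(T^\prime)&\to& A^G_i(T)&\to& A^G_i(T^{\prime\prime})&\to&0\\
 && \downarrow&&\downarrow&&\downarrow\\
 0&\to& H^G_{2i}(T^\prime)&\to& H^G_{2i}(T)&\to& H^G_{2i}(T^{\prime\prime})&\to&0\ .
\end{array}\]
The top row is exact by localization. The outer vertical arrows are bijective, hence so is the middle one.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

\begin{propx} The $G$--variety $Z:=Y\times_W Y^\prime$ is pure.
\end{propx}

\begin{proof} We have
\[ Z=\bigl\{(xP,x^\prime P^\prime,w)\ \vert\ w\in xU\cap x^\prime U^\prime\bigr\}\ .\]
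By the Bruhat decomposition, $G$ has finitely many orbits $O_1,\ldots,O_t$ on $G/P\times G/P^\prime$. We number them so that $O_1\cup\cdots\cup O_a$ is closed for every $a$. The stabilizer of a point is the intersection of two parabolic subgroups, and is therefore connected \cite[14.22]{Bo}.

The dimension of $xU\cap x^\prime U^\prime$ is constant on each orbit. So the part of $Z$ lying over $O_a$ is a $G$--equivariant vector bundle on $O_a$, and it is pure by Lemma \ref{orbit}. We conclude by induction on $a$, using Lemma \ref{glue}.
\end{proof}

To deduce Proposition \ref{key}, note that $Z_G=Y_G\times_B Y^\prime_G$ and $\dim Y^\prime_G=\dim Y^\prime+v$. By Theorem \ref{jin} and (\ref{approx}), for $e$ large the map $\rho$ of Proposition \ref{key} is the cycle class map
\[ A^G_{\dim Y^\prime-m}(Z)\ \to\ H^G_{2(\dim Y^\prime-m)}(Z)\ .\]
Likewise, $\Hom(R\mu_{G\ast}\QQ,R\mu^\prime_{G\ast}\QQ[k])=H^G_{2\dim Y^\prime-k}(Z)$. Since $m\le m_0$ and $k\le2m_0$, the indices are bounded from below, and one value of $e$ works for all of them. The purity of $Z$ gives both assertions.\qed

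\section{Intersection motives}

Proposition \ref{key} allows two different collapsings. We use this to compare the motives that they produce. In this section $\sigma$ is as in Theorem \ref{main2}, and $e$ is taken large enough for the finitely many collapsings that occur.

\begin{corollary}\label{ic} Assume $\mu$ is birational onto its image $W_0$, and let $D:=\sigma^{-1}((W_0)_S)$. There is a direct summand $IM(D)$ of $h(X(\sigma)/S)$ such that $\rho(IM(D))[\dim D]$ is the intersection complex of $D$ with constant coefficients. Any other collapsing that is birational onto $W_0$ gives an isomorphic motive.

If $S$ is projective, the direct image of $IM(D)$ to a point is a Chow motive whose cohomology is the intersection cohomology $IH^\ast(D)$.
\end{corollary}

\begin{proof} Since $\mu$ is birational onto $W_0$, the only summand of $K$ with support $B_0:=(W_0)_G$ is the intersection complex with constant coefficients. It occurs once, in degree $j=0$. We put $IM(D):=M_{0,0}$. Its realization is given by Theorem \ref{main2} and its proof.

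A second collapsing gives a motive $N^\prime_{0,0}$ over $B$ with the same realization as $N_{0,0}$. By Proposition \ref{key}, an isomorphism of the realizations and its inverse lift to mutually inverse morphisms. We pull these back by $g$ and descend them to $S$ by Lemma \ref{descent}. The last statement follows because $\rho$ commutes with direct images.
\end{proof}

Theorem \ref{main2} describes the support of the realization of $M_{\alpha,j}$. It does not say that the motive itself vanishes outside $S_\alpha$. The following criterion ensures that it does.

\begin{proposition}\label{support} Fix $\alpha$. Assume that every simple summand of $R\mu_\ast\QQ$ with support $W_\alpha$ also occurs, up to a shift, in $R\mu^\prime_\ast\QQ$ for some collapsing with $\mu^\prime(Y^\prime)=W_\alpha$. Then $M_{\alpha,j}$ restricts to zero on $S\setminus S_\alpha$. In particular, it splits according to the connected components of $S_\alpha$.
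\end{proposition}

\begin{proof} By Proposition \ref{key}, the motive $N_{\alpha,j}$ is a sum of motives $N$ realizing to $F[-a]$, where $F$ is a simple perverse sheaf on $B$ and $a$ is an integer. By assumption, and by the comparison of $W$ and $B$ in the proof of Theorem \ref{main2}, some $F[-a^\prime]$ is a summand of $R\mu^\prime_{G\ast}\QQ$. Let $N^\prime$ be a summand of $h(Y^\prime_G/B)$ lifting it. The difference $a^\prime-a$ is bounded independently of $e$.

The identity of $F$ gives a non--zero morphism $R\mu_{G\ast}\QQ\to R\mu^\prime_{G\ast}\QQ[a^\prime-a]$. By Proposition \ref{key}, we have $a^\prime-a=2m$ for an integer $m$, and the identity of $F$ lifts to an isomorphism $N\cong N^\prime\{m\}$. The right--hand side vanishes outside $\mu^\prime_G(Y^\prime_G)=B_\alpha$. Hence $q^\ast M_{\alpha,j}=g^\ast N_{\alpha,j}$ vanishes outside $q^{-1}(S_\alpha)$. As pull--back along a surjection is conservative, $M_{\alpha,j}$ vanishes outside $S_\alpha$. By localization it is a direct image from $S_\alpha$, and the last statement follows.
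\end{proof}

\begin{example} Let $W=\Hom(\C^a,\C^b)$ and $G=\GL_a\times\GL_b$. There are finitely many orbits, indexed by the rank, and their stabilizers are connected. So the simple equivariant perverse sheaves are the intersection complexes of the orbit closures with constant coefficients. The closure of the orbit of rank $k$ is the birational image of a collapsing: take for $U$ the maps vanishing on a fixed subspace of codimension $k$. Thus Proposition \ref{support} applies to every collapsing in $W$ and every $\alpha$.

If $\Gamma$ separates points as in Theorem \ref{main2}, each $S_\alpha$ is irreducible or finite. We then obtain Conjecture \ref{conj} for general $\sigma$, with all supports irreducible.
\end{example}

\section{Speculation}

We close with two questions that our argument leaves open.

\begin{remark} For a special regular section, the perverse sheaves $Q_j$ can have summands that are not visible over $B$. For example, take a pencil of plane cubics with smooth total space and a reducible member. The reducible member contributes a summand supported at a point, whereas the universal family of plane cubics only has summands with full support. Theorem \ref{main} places this summand inside $M_0$, but does not split it off. In higher dimension, splitting off such summands means constructing algebraic cycles on special singular fibres, and the universal family does not provide these.
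\end{remark}

\begin{remark} Does the conclusion of Proposition \ref{support} hold for every collapsing? This is predicted by the conservativity of the Betti realization. By Theorem \ref{main2}, a positive answer would give Conjecture \ref{conj} with irreducible supports for the general member of every point--separating space of sections, including the cases where some degeneracy locus is finite.
\end{remark}

\begin{thebibliography}{MSY2}

\bibitem[Ay]{Ay} J. Ayoub, Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti, J. Inst. Math. Jussieu 9 (2010), 225--263.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem[BFMT]{BFMT} V. Benedetti, S. A. Filippini, L. Manivel and F. Tanturri, Orbital degeneracy loci and applications, Ann. Sc. Norm. Super. Pisa Cl. Sci. 21 (2020).

\bibitem[Bo]{Bo} A. Borel, Linear algebraic groups, 2nd edition, Springer, 1991.

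\bibitem[CDN]{CDN} M. Cavicchi, F. D\'eglise and J. Nagel, Motivic decompositions of families with Tate fibers: smooth and singular cases, Int. Math. Res. Not. (2023).

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, Representation theory and complex geometry, Birkh\"auser, 1997.

\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, Triangulated categories of mixed motives, Springer, 2019.

\bibitem[CH]{CH} A. Corti and M. Hanamura, Motivic decomposition and intersection Chow groups I, Duke Math. J. 103 (2000), 459--522.

\bibitem[dCM]{dCM} M. A. de Cataldo and L. Migliorini, The Chow motive of semismall resolutions, Math. Res. Lett. 11 (2004), 151--170.

\bibitem[DM]{DM} C. Deninger and J. Murre, Motivic decomposition of abelian schemes and the Fourier transform, J. reine angew. Math. 422 (1991), 201--219.

\bibitem[ES]{ES} J. N. Eberhardt and C. Stroppel, Motivic Springer theory, Indag. Math. 33 (2022), 190--217.

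\bibitem[EG]{EG} D. Edidin and W. Graham, Equivariant intersection theory, Invent. Math. 131 (1998), 595--634.

\bibitem[Jin]{Jin} F. Jin, Borel--Moore motivic homology and weight structure on mixed motives, Math. Z. 283 (2016), 1149--1183.

\bibitem[Ke]{Ke} G. Kempf, On the collapsing of homogeneous bundles, Invent. Math. 37 (1976), 229--239.

\bibitem[Lu]{Lu} G. Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras, J. Amer. Math. Soc. 4 (1991), 365--421.

\bibitem[MSY1]{MSY1} D. Maulik, J. Shen and Q. Yin, Perverse filtrations and Fourier transforms, Acta Math. 234 (2025).

\bibitem[MSY2]{MSY2} D. Maulik, J. Shen and Q. Yin, Algebraic cycles and Hitchin systems, preprint (2024).

\bibitem[MS]{MS} S. M\"uller-Stach and M. Saito, Relative Chow--K\"unneth decompositions for morphisms of threefolds, J. reine angew. Math. 666 (2012), 141--161.

\bibitem[To]{To} B. Totaro, The Chow ring of a classifying space, in: Algebraic $K$--theory (Seattle, 1997), Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999, 249--281.

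\bibitem[V]{V} C. Voisin, The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 449--475.

\end{thebibliography}

\end{document}
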